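# Deep quantum Kolmogorov-Arnold networks by signal processing with feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum Kolmogorov-Arnold networks (KANs) built by nesting quantum signal processing circuits have a cost that is multiplied by the polynomial degree at every layer. We show that this can be avoided. Suppose the activations have degree $d$, range in a fixed $[-r,r]$ with $r<1$, and operator Lipschitz constant at most $\lambda$. Then a KAN of depth $L$ and any width can be block-encoded with error $\varepsilon$ using
$$O\Big(d^3\big(\textstyle\sum_{l=0}^L\lambda^{2l}\big)^{1/2}\log(1/\varepsilon)\Big)$$
queries to its input. For $\lambda=1$ and fixed $d$ this is $O(\sqrt L\log(1/\varepsilon))$, and we prove a matching lower bound. For $\lambda>1$ we show that the growth $\lambda^L$ is necessary, and that the ordinary Lipschitz constant cannot take the place of $\lambda$.

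## 1 Introduction

By the Kolmogorov-Arnold theorem, a continuous function on a cube is a sum of terms $\Phi_q(\sum_p\phi_{qp}(x_p))$ in which every function has one variable. KANs [1] stack layers of this form and learn the functions on the edges. We use the normalized form
$$y^0_p=x_p\in[-1,1],\qquad y^l_q=\sum_p w^l_{qp}\,\phi^l_{qp}(y^{l-1}_p),\qquad F_q(x)=y^L_q, \tag{1}$$
where $w^l_{qp}\ge0$ and $\sum_p w^l_{qp}=1$. The largest width is denoted by $N$.

Daskin [2] implements one layer as a linear combination of quantum signal processing (QSP) circuits. He identifies the repeated signal operator as the obstacle to depth, and suggests stacking layers by preparing several copies of each layer's output. Ivashkov et al. [3] give a complete recursive construction with block-encodings, in which each layer calls the previous one $O(d^2)$ times. In the recent construction of Nguyen et al. [4], the degrees still multiply along each path. Coherent inference for other multilayer networks [5] is also exponential in depth, and the review [6] lists polynomial dependence on depth as an open problem. Nested expectations can be estimated with $\tilde O(1/\varepsilon)$ queries at constant depth [7]. That gives a number, whereas our goal is a high-precision block-encoding that other quantum algorithms can use.

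We replace nesting by one feedback circuit for the whole network. The cost is then governed by the operator Lipschitz constant $\lambda$ of the activations. For fixed $d$ and $\lambda$, the query bounds are as follows.

| Activations | Nested QSP [3,4] | Theorem 1 | Lower bound (Theorems 2, 3) |
|---|---|---|---|
| $\lambda<1$ | $d^{\Theta(L)}$ | $O(\log(1/\varepsilon))$ | |
| $\lambda=1$ | $d^{\Theta(L)}$ | $O(\sqrt L\log(1/\varepsilon))$ | $\Omega(\sqrt L\log(1/\varepsilon))$ |
| $\lambda>1$ | $d^{\Theta(L)}$ | $O(\lambda^L\log(1/\varepsilon))$ | $\Omega(\lambda^L)$ |

The general machinery comes from earlier work. Evaluating a tree by scattering is due to Farhi, Goldstone and Gutmann [8]. Our circuit is a transducer in the sense of Belovs, Jeffery and Yolcu [9], from whom we also take the idea of batching queries. Logarithmic error dependence for transducers, and their use with Cayley transforms, were developed in [10,11,12]. The closest framework is that of Low [11], which turns analytic continuation of a transfer function into a query bound. Lemmas 1 and 4 are versions of these known tools, proved here for completeness. Our contributions are the edge gates of Lemmas 2 and 3, the resulting bound for deep networks, and the lower bounds.

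## 2 Quantum signal processing with feedback

A *query* is a controlled application of $\bigoplus_p S(x_p)$, where
$$S(x)=\begin{pmatrix}x&\sqrt{1-x^2}\\ \sqrt{1-x^2}&-x\end{pmatrix}.$$
Up to fixed phase gates, this is the QSP signal operator used in [2]. Our algorithm needs only a Hermitian unitary with a distinguished diagonal entry $x_p$. After the standard Hermitian dilation, it therefore also accepts any block-encoding of $\operatorname{diag}(x)$, as in [3].

For a continuous real function on an interval, put
$$\|\phi\|_{\rm OL}=\sup\frac{\|[H,\phi(Y)]\|}{\|[H,Y]\|},$$
where $H,Y$ range over Hermitian matrices with the spectrum of $Y$ in the interval. This is also the best constant in $\|\phi(Y)-\phi(Y')\|\le\lambda\|Y-Y'\|$. It is at least the Lipschitz constant. For $\phi=\sum c_ky^k$ on $[-1,1]$ it is at most $\sum k|c_k|$.

Write $\phi[s,t]=(\phi(s)-\phi(t))/(s-t)$. We use the following standard characterization [13].

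**Fact.** A real polynomial has $\|\phi\|_{\rm OL}\le\lambda$ on $[-1,1]$ if and only if $\phi[s,t]=\langle a(s),b(t)\rangle$ for vectors in a real Hilbert space with $\|a(s)\|^2,\|b(t)\|^2\le\lambda$.

Let $c(T)=(I-iT)(I+iT)^{-1}$ be the Cayley transform. To a real symmetric matrix $M$ we associate a unitary gate $U_M$ and a response $\Phi_M$:
$$M=\begin{pmatrix}D&\mathcal B^T\\ \mathcal B&\mathcal A\end{pmatrix},\qquad U_M=\begin{pmatrix}1&0\\0&-I\end{pmatrix}c(M),\qquad \Phi_M(T)=D+\mathcal B^TT(I-\mathcal AT)^{-1}\mathcal B .$$
The first coordinate is the gate's *parent wire*, and the others are its *child wires*.

**Lemma 1.** Suppose $U_M(\xi_0,\xi)=(\xi_0',\xi')$ and $\xi=c(T)\xi'$. If $I-\mathcal AT$ is invertible and $\Phi_M(T)\ne i$, then $\xi_0'=c(\Phi_M(T))\xi_0$.

*Proof.* Put $(e,w)=(I+iM)^{-1}(\xi_0,\xi)$ and $(f,v)=M(e,w)$. Then
$$\xi_0=e+if,\qquad \xi_0'=e-if,\qquad \xi=w+iv,\qquad \xi'=-w+iv .$$
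The relation $(I+iT)\xi=(I-iT)\xi'$ simplifies to $w=Tv$. Hence $v=(I-\mathcal AT)^{-1}\mathcal Be$ and $f=\Phi_M(T)e$. ∎

A delay of one time step multiplies a generating function by $z$. If $z=c(\zeta)$, then $z\,c(T)=c(\tilde T)$ with $\tilde T=(T+\zeta)(I-\zeta T)^{-1}$. Since $|\zeta|=|1-z|/|1+z|$,
$$\|\tilde T-T\|\le10|z-1|\qquad\text{if }\|T\|\le2,\ |z-1|\le\tfrac14 . \tag{2}$$

## 3 Quantum KAN based on feedback

Apart from queries and control logic, the circuit uses three kinds of input-independent *layer gates*:

- the preparation of $\sum_p\sqrt{w^l_{qp}}\,|p\rangle$, controlled on $q$;
- for each layer, a unitary of dimension at most $2d+1$ selected by the edge label, which plays the role of the QSP phases;
- one readout unitary of dimension $O(\log(1/\varepsilon))$.

**Theorem 1.** Fix $0<r<1$. Suppose every activation in (1) is a real polynomial of degree at most $d$ that maps $[-1,1]$ into $[-r,r]$ and has $\|\phi\|_{\rm OL}\le\lambda$. Put
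$$\Gamma=\Big(\sum_{l=0}^L\lambda^{2l}\Big)^{1/2}.$$
For $0<\varepsilon<1/2$ there is a circuit that, for every $x$, block-encodes $\operatorname{diag}(F_q(x))$ with normalization $1$ and error at most $\varepsilon$, using
$$Q=O\big(d^3\,\Gamma\log(1/\varepsilon)\big)$$
queries. It uses $O(L^2Q)$ layer gates and $O(L\log(Nd)+\log Q)$ qubits. The constants depend only on $r$.

The proof is completed in Section 3.3.2.

### 3.1 The gates of one layer

For a node, take $D=0$, $\mathcal A=0$ and $\mathcal B=(\sqrt{w_{qp}})_p$. Its response to $T=\operatorname{diag}(t_p)$ is $\sum_pw_{qp}t_p$. Here $c(M)$ is the identity outside the span of the parent wire and $\mathcal B$, so two calls to the weight preparation implement the gate.

An edge needs more care, because any constant factor lost at an edge is raised to the power $L$.

**Lemma 2.** Let $\deg\phi\le d$, $\|\phi\|_{\rm OL}\le\lambda$, $0<\eta\le1$ and $\kappa=4d^3/\sqrt\eta$. There are a real symmetric $M$ of size at most $2d+1$ and a diagonal sign matrix $J$ with $(\mathcal AJ)^d=0$ and $\Phi_M(yJ)=\phi(y)$. Moreover, for $y\in[-1,1]$, the vector $u=(I-y\mathcal AJ)^{-1}\mathcal B$ and the symmetric matrix $\mathcal R=(I-y\mathcal AJ)^{-1}\mathcal A$ satisfy
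$$\|\mathcal R\|\le\kappa,\qquad \|u\|^2+\|\mathcal Ru\|^2/\kappa^2\le\lambda(1+\eta). \tag{3}$$

*Proof.* A constant $\phi$ needs no child wires, so let $n=\deg\phi\ge1$.

*Step 1: a minimal realization.* Take $a,b$ from the Fact. Project $b$ onto the closed span of $a$, and then project $a$ onto the closed span of the new $b$. Inner products are preserved and norms do not increase. Both families now span one space, whose dimension is the rank of the kernel $\phi[s,t]$.

The coefficient matrix of this kernel is anti-triangular with nonzero anti-diagonal, so the rank is $n$. The coordinates of $b$ therefore form a basis of the polynomials of degree less than $n$. Hence $(b(t)-b(0))/t=Ab(t)$ for a nilpotent matrix $A$, and
$$b(t)=(I-tA)^{-1}b(0),\qquad \phi(t)=\phi(0)+t\,a(0)^Tb(t).$$
Taking divided differences gives $a(s)=(I-sA^T)^{-1}a(0)$. With $R(y)=A(I-yA)^{-1}$, the resolvent identity gives
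$$R(t)b(y)=b[t,y],\qquad R(t)^Ta(y)=a[t,y],\qquad R(t)R(y)=R[t,y].$$

For a vector polynomial $g$ of degree less than $d$, we use two estimates on $[-1,1]$:
$$\|g[t,y]\|\le d^2\max\|g\|,\qquad \max\|g\|^2\le2d\int\|g\|^2d\nu .$$
Here $\nu$ is the arcsine probability measure. The first estimate is Markov's inequality. The second is Cauchy-Schwarz applied to the Chebyshev expansion.

*Step 2: a change of basis.* For $0<\theta^2\le d^{-4}$, put
$$G=I+\theta^2\int R(t)^TR(t)\,d\nu(t),\qquad k^2=4d/\theta^2 .$$
Set $\tilde b=G^{1/2}b$, $\tilde a=G^{-1/2}a$ and $\tilde A=G^{1/2}AG^{-1/2}$. Applying the two estimates to $g(y)=R(y)w$ gives
$$\|G^{1/2}R(y)w\|^2\le2\max\|g\|^2\le k^2\,w^T(G-I)w .$$
This implies $\|\tilde R\|\le k$. Taking $w=G^{-1}a$ and using $2G-I\le G^2$ gives the first inequality below, and Markov's inequality gives the second:
$$\|\tilde a\|^2+\|\tilde R\tilde a\|^2/k^2\le\|a\|^2,\qquad \|\tilde b\|^2\le\|b\|^2+\theta^2d^4\max\|b\|^2 . \tag{4}$$

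*Step 3: two applications.* Apply Step 2 with $\theta^2=\eta/d^4$, and drop the tildes. With $k_1^2=4d^5/\eta$ we obtain
$$\|R\|\le k_1,\qquad \|b\|^2\le\lambda(1+\eta),\qquad \|a\|^2+\|Ra\|^2/k_1^2\le\lambda .$$
Now apply Step 2 with $(a,b,A)$ replaced by $(b,a,A^T)$ and with $\theta=1/k_1$. Then $k=\kappa$, so
$$\|\tilde R\|\le\kappa,\qquad \|\tilde b\|^2+\|\tilde R^T\tilde b\|^2/\kappa^2\le\lambda(1+\eta).$$
This time $G=I+k_1^{-2}\int RR^Td\nu$ and $\tilde R\tilde a=G^{-1/2}RGa$. Since $\|(G-I)a\|\le d^2\sqrt\lambda/k_1$, we have $\|\tilde R\tilde a\|\le\|Ra\|+d^2\sqrt\lambda$. Also $\|\tilde a\|^2\le\|a\|^2+d^4\lambda/k_1^2$ by (4). As $\kappa^2\ge4k_1^2$,
$$\|\tilde a\|^2+\|\tilde R\tilde a\|^2/\kappa^2\le\lambda+\tfrac32d^4\lambda/k_1^2\le\lambda(1+\eta).$$

*Step 4: symmetrization.* Drop the tildes again and set
$$D=\phi(0),\qquad \mathcal B=\frac1{\sqrt2}\begin{pmatrix}b(0)\\a(0)\end{pmatrix},\qquad \mathcal A=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad J=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
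Then $u=(b,a)/\sqrt2$, $\mathcal Ru=(Ra,R^Tb)/\sqrt2$, $\|\mathcal R\|=\|R\|$ and $\Phi_M(yJ)=\phi(y)$. An orthogonal change of basis diagonalizes $J$. ∎

Because $J$ has both signs, an edge needs both its input and the negative of its input. We therefore keep a version of every node and edge for each sign $\varsigma=\pm1$. An edge of sign $\varsigma$ uses the matrix $\varsigma M$, and its $j$th child is the source node with sign $\varsigma J_{jj}$.

Delays will perturb the values of the two versions of a node to complex numbers, which we write as $t_\pm=\pm y+\beta$. Since $\Phi_{-M}(T)=-\Phi_M(-T)$, the two versions of the edge then respond with
$$t'_\pm=\pm\Phi_M(yJ\pm\beta I)=:\pm\hat y+\hat\beta .$$

The next lemma shows that the relative excess over the gain $\lambda$ is only *quadratic* in the perturbation. This is the source of the factor $\sqrt L$.

**Lemma 3.** Let $0<\delta\le1/(32d^3)$, and take $M$ from Lemma 2 with $\eta=1024d^6\delta^2$. Suppose $y_0\in[-1,1]$ and $|y-y_0|,|\beta|\le\delta$.

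(a) The responses are defined, and $|\hat y-\phi(y_0)|,|\hat\beta|\le6\lambda\delta$.

(b) If also $y_0=\operatorname{Re}y$ and $|y_0|\le1-\delta$, then
$$|\operatorname{Im}\hat y|,\ |\hat\beta|\le\lambda\delta\,(1+1100\,d^6\delta^2).$$

*Proof.* Here $\kappa\delta=1/8$. Put $\lambda'=\lambda(1+\eta)\le2\lambda$, and evaluate $u$, $\mathcal R$ and $\phi$ at $y_0$. Let $E=(y-y_0)J\pm\beta I$. Then $\|E\|\le2\delta$ and $\|\mathcal RE\|\le1/4$. The factorization $I-\mathcal A(y_0J+E)=(I-y_0\mathcal AJ)(I-\mathcal RE)$ gives
$$\Phi_M(y_0J+E)=\phi+u^TE(I-\mathcal RE)^{-1}u . \tag{5}$$
The last term has modulus at most $\frac83\lambda'\delta\le6\lambda\delta$, which proves (a).

For (b), write $y=y_0+i\tau$, and put $\Delta=\lambda'-\|u\|^2\ge0$ and $Z=d^4\lambda'\delta^2$. Differentiation gives
$$u'=\mathcal RJu,\qquad \phi'=u^TJu,\qquad \phi''=2(Ju)^T\mathcal RJu .$$
Markov's inequality gives $\delta^2\|u'\|^2\le Z$, and (3) gives $\delta^2\|\mathcal Ru\|^2\le\Delta/64$. The remainder of (5) after second order is $(\mathcal REu)^TE(I-\mathcal RE)^{-1}\mathcal REu$. Its modulus is at most
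$$\tfrac{16}3\delta^3(\|u'\|^2+\|\mathcal Ru\|^2)\le\delta(6Z+\Delta/8).$$
So, with $\chi=u^T\mathcal Ru$ and errors $e_1,e_2$ obeying this bound,
$$\hat\beta=\beta\big(\|u\|^2+2i\tau u^Tu'\big)+e_1,\qquad \hat y=\phi+i\tau\phi'-\tfrac12\tau^2\phi''+\beta^2\chi+e_2 .$$
The two terms in the bracket are real and imaginary respectively, so its modulus is at most $\|u\|^2+2Z$. Hence $|\hat\beta|\le\delta(\lambda'+8Z)$.

It remains to bound $\chi$. Choose a sign $s$ with $s\phi'=|\phi'|$, and put $w=(u-sJu)/2$. Then
$$\lambda'-|\phi'|=\Delta+2\|w\|^2,\qquad \chi=\tfrac12\phi''+4s\,w^Tu'+4w^T\mathcal Rw .$$
On $[-1,1]$ we have $|\phi'|\le\lambda$, and so $|\phi'''|\le d^4\lambda$. Taylor's formula for $\phi'$ at $y_0\pm\delta$ therefore gives $\delta|\phi''|\le\lambda'-|\phi'|+Z/2$. Also
$$4\delta|w^Tu'|\le\tfrac12\|w\|^2+8Z,\qquad 4\delta|w^T\mathcal Rw|\le\tfrac12\|w\|^2 .$$
Thus $\delta|\chi|\le\Delta/2+2\|w\|^2+9Z$, and
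$$|\operatorname{Im}\hat y|\le\delta\big(|\phi'|+\delta|\chi|+6Z+\Delta/8\big)\le\delta(\lambda'+15Z).$$
Finally, $\lambda'+15Z\le\lambda(1+1100d^6\delta^2)$. ∎

### 3.2 Reading out the result

Feedback produces a Cayley transform of the output, so we add a gate that undoes it. Put $r'=(1+r)/2$. Fix an integer $K$ such that $r_1=r'\sqrt{1+1/K}<1$, and let $\rho=\frac12\sqrt{1+1/K}$.

The *readout gate* has $D=0$, $\mathcal B=\sqrt\rho\,e_1$ and $\mathcal A=\rho P_m$, where $P_m$ is the adjacency matrix of a path with $m$ vertices. Its response to $tI$ is
$$\psi_m(t)=\rho t\,e_1^T(I-\rho tP_m)^{-1}e_1 .$$

Closed walks from the end of an infinite path are counted by the Catalan numbers $C_j$. Their generating function $\psi(t)=\sum_jC_j(\rho t)^{2j+1}$ satisfies $\psi=\rho t(1+\psi^2)$. Hence, for real $t\in[-r',r']$,
$$\operatorname{Im}c(\psi(t))=-\frac{2\psi}{1+\psi^2}=-2\rho t . \tag{6}$$
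The coefficients of $\psi_m$ are nonnegative, are at most those of $\psi$, and agree with them for $j<m$. Since $\sum_jC_j2^{-2j-1}=1$, all complex $|t|\le r'$ satisfy
$$|\psi_m(t)|\le r_1,\qquad |\psi_m(t)-\psi(t)|\le r_1^{2m+1}. \tag{7}$$

We also need to extract a steady state from a finite run.

**Lemma 4** (compare [11,12]). Let $g(z)=\sum_jg_jz^j$ be rational. Suppose $|g|\le1$ in the unit disc, and $|g|\le C$ on $|z-1|\le h$, where $C\ge1$ and $h\le1/2$. For $n\ge1$ put $k=\lceil6/h\rceil$ and $T=(K+1)nk$. There is $\omega\in\mathbb R^T$, independent of $g$ and with $\|\omega\|\le1$, such that
$$\Big|\frac1{\sqrt T}\sum_{j<T}\omega_j(g_0+\dots+g_j)-\sqrt{\frac K{K+1}}\;g(1)\Big|\le2C\,2^{-n}.$$

*Proof.* Let $(p_j)$ be the law of a sum of independent variables: one uniform on $\{0,\dots,Knk-1\}$ and $n$ uniform on $\{0,\dots,k-1\}$. Set $\omega=\sqrt{Knk}\,p$. Convolution with a probability law does not increase the $\ell_2$ norm, so $\|\omega\|\le1$.

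Let $\mathcal C$ be the boundary of the union of the two discs. The residues at $0$ and $1$ give
$$\sum_jp_j(g_0+\dots+g_j)-g(1)=\frac1{2\pi i}\oint_{\mathcal C}\frac{g(z)\sum_jp_jz^{-j}}{z(1-z)}\,dz .$$
On $\mathcal C$ we have $1\le|z|\le3/2$ and $|z-1|\ge h$. Therefore
$$\Big|\sum_jp_jz^{-j}\Big|\le\Big(\frac3{k|z-1|}\Big)^n\le\frac{2^{-n}h}{|z-1|}.$$
The claim follows from $\int_{\mathcal C}h|z-1|^{-2}|dz|\le2\pi+\pi^2/2$. ∎

### 3.3 Combining the layers (deep KAN)

#### 3.3.1 The cost that cannot be avoided

Consider the activation $\phi(x)=\lambda(x-x^3/2)$ with $1\le\lambda\le3/2$. It maps $[-1,1]$ into $[-0.82,0.82]$, and
$$\phi[s,t]/\lambda=(1-s^2/2)(1-t^2/2)-st/2-s^2t^2/4 .$$
Since $(1-s^2/2)^2+s^2/2+s^4/4\le1$ and $\phi'(0)=\lambda$, the Fact gives $\|\phi\|_{\rm OL}=\lambda$. So Theorem 1 applies to the width-one network $F=\phi^{\circ L}$. We bound its cost from below by the polynomial method [14].

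**Theorem 2.** Suppose a circuit with $Q$ queries block-encodes $F$ with error $\varepsilon$.

(a) If $\lambda>1$ and $\varepsilon\le\frac18\sqrt{1-\lambda^{-2}}$, then $Q\ge\lambda^L/(2\pi)$.

(b) If $\lambda=1$, $L$ is large, and $e^{-L}\le\varepsilon\le L^{-2}$, then $Q=\Omega(\sqrt L\log(1/\varepsilon))$.

*Proof.* Put $x=\sin\theta$. The encoded amplitude is a trigonometric polynomial $p(\theta)$ of degree at most $Q$, bounded by $1$ on the real line. It is within $\varepsilon$ of $f(\theta)=F(\sin\theta)$ for $|\theta|\le\pi/2$. Bernstein's inequalities give $|p^{(k)}|\le Q^k$ on the real line and $|p(\theta)|\le e^{Q|\operatorname{Im}\theta|}$.

(a) On $(0,1]$ we have $\phi(x)^{-2}\le\lambda^{-2}(x^{-2}+3)$. Iteration gives $F(1/\Gamma)\ge\lambda^L/(2\Gamma)\ge4\varepsilon$, while $F(0)=0$. Thus $Q\arcsin(1/\Gamma)\ge\lambda^L/(4\Gamma)$, which gives (a).

(b) Let $\tilde\phi(t)=t+t^3/2$. Then $f(it)=i\tilde\phi^{\circ L}(\sinh t)$, and both $\tilde\phi$ and $\sinh$ have nonnegative Taylor coefficients. Let $a_{l,j}$ be the coefficient of $t^{2j+1}$ in $\tilde\phi^{\circ l}$. Composing with $\tilde\phi$ on the inside gives $a_{l+1,j}\ge a_{l,j}+\frac{2j-1}2a_{l,j-1}$. By induction, the Taylor coefficients of $f$ satisfy
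$$|f_{2j+1}|\ge a_{L,j}\ge\binom Lj\frac{(2j-1)!!}{2^j}\ge\Big(\frac L{2e}\Big)^j\qquad(1\le j\le L). \tag{8}$$
Also $\tilde\phi(t)^{-2}\ge t^{-2}-1$ for $t>0$. Hence $|f|\le1$ on the disc of radius $\tau=1/(2\sqrt L)$ about $0$.

Put $\ell=\ln(1/\varepsilon)$. We may assume $Q\tau\le\ell/4$, since otherwise we are done. Then $|f-p|\le2\varepsilon^{-1/4}$ on this disc, and $|f-p|\le\varepsilon$ on its real diameter. In each half-disc, the diameter has harmonic measure at least $1/2$ at points with $|\theta|\le\tau/3$. The two-constants theorem gives $|f-p|\le\sqrt2\,\varepsilon^{3/8}$ at these points. Cauchy's estimate now yields
$$|f_k|\le Q^k/k!+\sqrt2\,\varepsilon^{3/8}(6\sqrt L)^k .$$

Take $j=\lfloor\ell/50\rfloor\le L$ and $k=2j+1$. Since $\sqrt L\le\varepsilon^{-1/4}$, the ratio of the last term to $(L/2e)^j$ is at most $6\sqrt2\,\varepsilon^{1/8}(72e)^j$. This is below $1/2$ for large $L$, because $\ln(72e)/50<1/8$. By (8),
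$$(eQ/k)^k\ge\tfrac12(L/2e)^{(k-1)/2}.$$
As $k\ge\ell/50\ge(\ln L)/25$, we obtain $Q=\Omega(k\sqrt L)$. ∎

In this example the two Lipschitz constants coincide. The next theorem shows that, when they differ, the operator constant is the relevant one. Its proof uses a superposition of inputs, as in the adversary method [15].

**Theorem 3.** Let $\sigma:\mathbb R\to[-r,r]$ be continuous, and let $0<\mu<\|\sigma\|_{\rm OL}\le\infty$. There are $\varepsilon_0>0$ and $y_*\in[-r,r]$ with the following property. For all sufficiently large $\alpha$ and every $L$, some depth-$L$ network with the single activation
$$\phi(y)=\sigma(\alpha(y-y_*))$$
requires $\Omega((\mu\alpha)^{L-1})$ queries to estimate its output within $\varepsilon_0$ with probability $2/3$. The constants depend only on $\sigma$ and $\mu$.

*Proof.* Choose a Hermitian $H$ and $Y=\operatorname{diag}(s_1,\dots,s_n)$ with $\|[H,Y]\|=1$ and $\mu'=\|[H,\sigma(Y)]\|>\mu$. After changing the sign of $H$ if necessary, there is a unit vector $\xi$ such that
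$$f(\theta)=\langle\xi|e^{-i\theta H}\sigma(Y)e^{i\theta H}|\xi\rangle$$
has $f'(0)=\mu'$. Put $y_*=f(0)$ and $v_a=y_*+s_a/\alpha$, so that $\phi(v_a)=\sigma(s_a)$.

For large $\alpha$ we have $|v_a|\le1$. The inverse function theorem gives $\theta_a=s_a/(\mu'\alpha)+O(\alpha^{-2})$ with $f(\theta_a)=v_a$. Thus $\Theta=\operatorname{diag}(\theta_a)$ satisfies
$$\|[H,\Theta]\|\,e^{2\|H\|\|\Theta\|}\le1/(\mu\alpha) \tag{9}$$
for large $\alpha$. Fix $\theta_*$ with $f(\theta_*)\ne f(0)$, and let $\varepsilon_0=|f(\theta_*)-f(0)|/4$.

*The inputs.* The network is a complete $B$-ary tree of depth $L$ with weights $1/B$. Give the root the parameter $0$ or $\theta_*$. Each child of a vertex with parameter $\theta$ independently draws a label $a$ with probability $|\langle a|e^{i\theta H}|\xi\rangle|^2$, and takes the parameter $\theta_a$. A leaf labelled $a$ has input $v_a$.

As $B\to\infty$, the value of a vertex with parameter $\theta$ tends to $f(\theta)$ in probability. This follows by induction on the height. The terms in its average are independent and bounded, and their mean tends to $f(\theta)$ by continuity of $\phi$. For large $B$, an estimator therefore distinguishes the two root parameters with constant advantage.

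*The hybrid argument.* Give each non-root vertex a hidden register in the state $\xi$. From the top down, apply $e^{i\theta H}$ to each register, with $\theta$ controlled by the parent's label. The resulting unitary $V_\theta$, indexed by the root parameter, purifies the input distribution. It commutes with all non-query gates of the algorithm, so we may instead conjugate each query by $V_\theta$.

For a fixed leaf, only the gates on its path to the root affect the conjugated query. They produce
$$X_0=\sum_a|a\rangle\langle a|\otimes S(v_a),\qquad X_l=\sum_a|a\rangle\langle a|\otimes e^{-i\theta_aH}X_{l-1}e^{i\theta_aH},$$
where $H$ acts on the top register of $X_{l-1}$. Let $\nu_l=\|[H,X_l]\|$, with $H$ again on the top register, so $\nu_0\le2\|H\|$. Expand
$$X_l=\sum_{k\ge0}\frac{(-i)^k}{k!}\,\Theta^k\otimes\operatorname{ad}_H^k(X_{l-1}).$$
For $k\ge1$,
$$\|[H,\Theta^k]\|\le k\|\Theta\|^{k-1}\|[H,\Theta]\|,\qquad \|\operatorname{ad}_H^k(X_{l-1})\|\le(2\|H\|)^{k-1}\nu_{l-1}.$$
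Summing and using (9) gives $\nu_l\le\nu_{l-1}/(\mu\alpha)$.

The conjugated query at this leaf is $e^{-i\theta H}X_{L-1}e^{i\theta H}$, with $\theta\in\{0,\theta_*\}$. A full query is a direct sum over leaves, so its two versions differ in norm by at most $|\theta_*|\nu_{L-1}$. After $Q$ queries the two states differ by at most $2Q|\theta_*|\|H\|(\mu\alpha)^{-(L-1)}$. This must be at least a constant. ∎

**Remark 1.** We have $\|\phi\|_{\rm OL}\le\alpha\|\sigma\|_{\rm OL}$, and the proof uses only the continuity of $\phi$ and its values at the points $v_a$. For smooth $\sigma$ we may therefore replace $\phi$ by a polynomial that agrees with it at these points and is arbitrarily close in $C^2[-1,1]$. Such closeness also controls the operator Lipschitz seminorm. For these polynomials, the bases of the exponentials in Theorems 1 and 3 agree up to a factor tending to $1$ as $\mu\to\|\sigma\|_{\rm OL}<\infty$.

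Operator Lipschitz functions are differentiable [13], so a clipped linear function has $\|\sigma\|_{\rm OL}=\infty$. Its smoothings are $1$-Lipschitz and have arbitrarily large $\|\sigma\|_{\rm OL}$. Hence there is no absolute constant $C$ for which $O_\phi((C\operatorname{Lip}\phi)^L)$ queries always suffice, even for polynomial activations and constant error.

#### 3.3.2 Stacking the layers: proof of Theorem 1

**The tree.** Fix an output index $q$. All gates will be controlled on it. Unfold the signed network into a tree as follows.

- The root is the readout gate. Its $m$ children are copies of output node $q$ with sign $+$.
- The children of a node are its incoming edges, with the same sign.
- The children of an edge are the signed copies of its source node described in Section 3.1.
- A leaf is an input $p$ with a sign $\varsigma$. Its gate has $D=0$, $\mathcal A=0$ and $\mathcal B=|0\rangle\in\mathbb C^2$, so its response is $\langle0|T|0\rangle$.

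Each wire is one basis state, labelled by its path from the root. We call the two child wires of a leaf its *signal wires*, and give them $L$ time slots. The parent wire of the root is the *port*, and it has $T$ slots, with $T$ chosen below.

In step $j=0,\dots,T-1$, apply all gates at even depth and then all gates at odd depth. The root uses port slot $j$, and the leaves use signal slot $j\bmod L$. After every $L$ steps, apply
$$c(\varsigma S(x_p))=-i\varsigma S(x_p)$$
to all signal slots of all leaves. This is one query followed by known phases.

Gates at the same depth act on disjoint wires and are selected by the path label. So a step uses $O(L)$ layer gates, and the labels occupy $O(L\log(Nd)+\log(mT))$ qubits.

**The transfer function.** Start with zero amplitude outside the port. The evolution is linear and time invariant. It maps the port amplitudes by a lower triangular Toeplitz matrix $(g_{j-i})$. The function $g(z)=\sum g_jz^j$ is rational because the system is finite. It is bounded by $1$ in the unit disc because every such Toeplitz matrix is a block of a unitary.

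In generating functions, a round trip along an inner wire contributes a factor $z$. A round trip through a signal slot contributes $z^Lc(\varsigma S(x_p))$. Say that a wire has *value* $t$ if the amplitude entering its upper gate is $c(t)$ times the amplitude leaving that gate.

By Lemma 1, the values can be computed from the leaves upward, by taking each gate's response and then applying the delay (2). This is valid wherever the responses are defined and differ from $i$. At $z=1$ the recursion is exactly (1), with signs.

**Stability near $z=1$.** For a small constant $\gamma=\gamma(r)>0$, put
$$\delta_0=\frac\gamma{d^3\Gamma},\qquad h=\frac{\delta_0}{30L},\qquad \delta_1=6\lambda\delta_0+\frac{\delta_0}L,$$
$$\delta_l=\lambda\delta_{l-1}(1+1100d^6\delta_{l-1}^2)+\frac{\delta_0}L\qquad(l\ge2).$$
Build the edge gates of layer $l$ from Lemma 3 with $\delta=\delta_{l-1}$.

To bound these numbers, let $\bar\delta_l=\delta_0(\lambda^l+L^{-1}\sum_{k<l}\lambda^k)$. Since $\sum_{k<l}\lambda^k\le\sqrt l\,\Gamma$,
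$$\Big(\sum_{l=0}^L\bar\delta_l^2\Big)^{1/2}\le2\delta_0\Gamma=2\gamma/d^3 .$$
For small $\gamma$, induction gives
$$\delta_l\le6\bar\delta_l\prod_{1\le k<l}(1+1100d^6\delta_k^2)\le12\bar\delta_l\le24\gamma/d^3,$$
because the product is at most $\exp(1100\cdot576\,\gamma^2)\le2$. Decrease $\gamma$ so that $\delta_l\le1/(32d^3)$ and $r+9\delta_l\le r'$ for all $l$.

Let $|z-1|\le h$, so that $|z^L-1|\le2Lh$. By (2), the wire above a leaf has value within $20Lh+10h\le\delta_0$ of $\varsigma x_p$. We claim that the values $\pm y+\beta$ above the two versions of any node in layer $l\ge1$ satisfy
$$|\operatorname{Im}y|,\ |\beta|\le\delta_l,\qquad |\operatorname{Re}y|\le r+7\delta_l . \tag{10}$$

Passing through a layer involves an edge response, a delay, a convex combination and another delay. Convex combinations preserve bounds of the form (10). The two delays change each of $y$ and $\beta$ by at most $20h\le\delta_0/L$. For $l=1$, the claim follows from Lemma 3(a). For $l\ge2$, Lemma 3(b) bounds $\operatorname{Im}y$ and $\beta$, while Lemma 3(a) bounds the real part before the delays by $r+6\lambda\delta_{l-1}\le r+6\delta_l$. This proves (10).

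All values below the root have modulus at most $2$ and imaginary part less than $1$ in modulus. So the uses of (2) and Lemma 1 are justified. The value $t(z)$ of the root's child wires satisfies $|t(z)|\le r'$ and $t(1)=F_q(x)$. By (7),
$$g(z)=c(\psi_m(t(z))),\qquad |g(z)|\le\frac2{1-r_1}\qquad(|z-1|\le h).$$
The identity holds first for $|z|<1$, and then throughout this disc because both sides are rational.

**The block-encoding.** Choose $T$ and $\omega$ from Lemma 4, and complete $\omega$ to a unit vector with one unused basis state. Let $V$ prepare the uniform superposition of the port slots, run the $T$ steps, and unprepare the completed vector. By Lemma 4, the block of $V$ is diagonal in $q$, with entries
$$\sqrt{K/(K+1)}\;c(\psi_m(F_q))+O(2^{-n}).$$
One more qubit forms the linear combination $\frac i2(V-V^\dagger)$ with normalization $1$. Since $2\rho\sqrt{K/(K+1)}=1$, equations (6) and (7) show that its entries are
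$$F_q+O(2^{-n}+r_1^{2m+1}).$$
It suffices to take $n,m=O(\log(1/\varepsilon))$. Then $T=O(Ld^3\Gamma\log(1/\varepsilon))$, and the circuit makes $O(T/L)$ queries. ∎

**Remark 2.** The margin $r<1$ can be removed at the cost of a factor $L$. For activations mapping $[-1,1]$ into itself, use $\eta=1/L$ in Lemma 2, so that $\kappa=4d^3\sqrt L$. Let $D_l$ bound the distance of the values in layer $l$ from their values at $z=1$. Equation (5) gives
$$D_l\le\frac{\lambda(1+1/L)D_{l-1}}{1-\kappa D_{l-1}}+\frac{\delta_0}L,\qquad D_0\le\delta_0 .$$
Since $\sum_l\bar\delta_l\le2\sqrt{L+1}\,\delta_0\Gamma$, the choice $\delta_0=\gamma/(d^3L\Gamma)$ keeps $D_l=O(\bar\delta_l)$ and $\kappa\sum_lD_l=O(\gamma)$. The readout works with $r'=5/4$, $K=1$, $2\rho=1/\sqrt2$ and $r_1=2\rho r'<1$. This block-encodes $\operatorname{diag}(F_q)/2$ with $O(d^3L\Gamma\log(1/\varepsilon))$ queries, and covers all the Chebyshev networks of [3].

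## 4 Conclusion

A quantum KAN need not pay the degree of its activations at every layer. When the activations have operator Lipschitz constant at most $1$, a network of any depth and width has a block-encoding whose cost in queries and layer gates is polynomial in the depth and logarithmic in the inverse error. For fixed degree and $r<1$, the query count $\sqrt L\log(1/\varepsilon)$ is optimal. For larger constants, exponential growth is unavoidable in the worst case, and the operator Lipschitz constant sets its base.

We have not shown that the factor $d^3$ is optimal, nor the factor $\log(1/\varepsilon)$ when $\lambda\neq1$. Nested QSP can be cheaper when $\lambda>d$. The gate count assumes coherent access to the network's parameters, as in [3], and we have not analyzed the classical cost of computing the edge gates.
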